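# A short proof that the Yao graph Y₅ is a (2+√3)-spanner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keng and Xia proved that the Yao graph with five cones has stretch factor at most 2+√3. We give a self-contained proof of about one page. It keeps their induction, and replaces their geometric case analysis and optimization by a quadratic identity and two one-line estimates.

## 1. The theorem and previous work

Let S be a finite set of points in the plane. Around each u ∈ S, divide the plane into five cones, with directions in [72°j, 72°(j+1)) for j = 0, …, 4. In each cone that contains another point of S, join u to a nearest such point, breaking ties arbitrarily. The resulting undirected graph is the Yao graph Y₅ [3, 4]. Each edge is weighted by its Euclidean length |uv|, and d(u,v) denotes shortest-path distance in the graph.

**Theorem (Keng and Xia [1]).** For all u, v ∈ S,

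$$d(u,v)\le (2+\sqrt3)\,|uv|.$$

**Previous work.** The theorem appeared in [1] and, with a revised proof, in the journal paper of Barba et al. [2]. Both papers also give a lower bound of 2.87 on the worst-case stretch factor. A short argument is known for the weaker upper bound 1/(1 − 2 sin 27°) ≈ 10.87 [1, 2]. To my knowledge, 2+√3 ≈ 3.732 is still the best upper bound, and the proof in [2] is the simplest previous proof of it.

Both proofs use induction on |uv|. They take the edge uw chosen by u in its cone containing v, and the edge vz chosen by v in its cone containing u. They then compare three routes from u to v, which use uw, vz, or both.

The difficulty is to show that one of these routes is short enough. After treating small angles and short edges, both proofs distinguish whether uw and vz cross, and in each case rotate the edges into an extremal position. The non-crossing case is then reduced to four pairs of endpoints. These are handled using the first and second derivatives of four auxiliary functions, together with numerical evaluations.

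**What is new.** The contribution is a direct proof of this comparison, stated as the Lemma below. It needs no distinction between crossing and non-crossing edges, no deformation to an extremal position, and no optimization. The new ingredients are identity (5) and estimates (6) and (7).

The induction, the three routes, the threshold angle θ and the bound α+β ≤ 108° come from [1, 2]. Identities (3) and (4) restate their short-edge criterion. No result from those papers is assumed.

## 2. The three-route lemma

Put

$$\varepsilon=\frac1{2+\sqrt3}=2-\sqrt3,\qquad k=\frac{1-\varepsilon^2}{2}=2\sqrt3-3,\qquad \theta=\arccos(\sqrt3-1)\approx 42.9^\circ .$$

We use four facts about these constants:

$$\cos\theta=k+\varepsilon,\qquad \cos2\theta=\varepsilon^2,\qquad \theta>36^\circ,\qquad \varepsilon^2+\cos72^\circ<k. \tag{1}$$

The first is immediate, and both sides of the second equal 7 − 4√3. The third holds because √3 − 1 < 0.8 < cos 36°. The fourth holds because ε² < 0.08, cos 72° < 0.31 and k > 0.46.

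We identify the plane with ℂ, and continue to write |pq| for the distance between points p and q.

**Lemma.** Let u = 0, v = 1, w = a·e^{iα} and z = 1 − b·e^{−iβ}, where

$$0<a,b\le1,\qquad -36^\circ\le\alpha,\beta\le72^\circ,\qquad \alpha+\beta\le108^\circ. \tag{2}$$

Then at least one of the following holds:

$$\text{(i) } |wv|\le1-\varepsilon a,\qquad \text{(ii) } |uz|\le1-\varepsilon b,\qquad \text{(iii) } |wz|\le1-\varepsilon(a+b).$$

**Proof.** The right-hand sides are at least 1 − 2ε > 0, so we may compare squares. We have

$$|wv|^2=1+a^2-2a\cos\alpha,\qquad |uz|^2=1+b^2-2b\cos\beta,$$

$$|wz|^2=1+a^2+b^2-2a\cos\alpha-2b\cos\beta+2ab\cos(\alpha+\beta).$$

Set

$$x=ka+\varepsilon-\cos\alpha,\qquad y=kb+\varepsilon-\cos\beta,\qquad D=\varepsilon^2-\cos(\alpha+\beta).$$

Since 1 − ε² = 2k, subtracting the squares of the right-hand sides gives

$$|wv|^2-(1-\varepsilon a)^2=2ax, \tag{3}$$

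$$|uz|^2-(1-\varepsilon b)^2=2by, \tag{4}$$

$$|wz|^2-(1-\varepsilon a-\varepsilon b)^2=2(ax+by-abD). \tag{5}$$

Suppose that (i) and (ii) fail, so that x, y > 0. By (5), it remains to show that ax + by ≤ abD.

From x > 0 we get cos α < k + ε = cos θ, so |α| > θ > 36°. Since α ≥ −36°, this means α > θ. Likewise β > θ.

The intervals [θ, α] and [θ, β] therefore lie in [0°, 72°], where the sine is at most sin 72°. The interval [2θ, α+β] lies in [72°, 108°], where the sine is at least sin 72°. Its length is the sum of the lengths of the other two. Integrating the sine over these intervals gives

$$(\cos\theta-\cos\alpha)+(\cos\theta-\cos\beta)\ \le\ \cos2\theta-\cos(\alpha+\beta). \tag{6}$$

By (1), this says exactly that

$$x+y+k(2-a-b)\le D.$$

In particular, D > 0. Also D ≤ ε² − cos 108° = ε² + cos 72° < k. Hence

$$ax+by\ \le\ x+y\ \le\ D-k(2-a-b)\ \le\ D(a+b-1)\ \le\ abD. \tag{7}$$

The third inequality uses D < k and 2 − a − b ≥ 0. The last uses D > 0 and (1 − a)(1 − b) ≥ 0. Thus (iii) holds. ∎

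## 3. Proof of the theorem

Let ρ = 2+√3 = 1/ε. We use induction over the finitely many distances |uv| between points of S. The case u = v is trivial. So let u ≠ v, assume the theorem for all pairs at strictly smaller distance, and scale so that |uv| = 1.

The direction φ of v − u lies in [36°m, 36°(m+1)) for some integer m. Exchanging u and v changes m by 5, so we may assume that m is even. Rotation by a multiple of 72° permutes the cones, so we may further assume that 0° ≤ φ < 36°.

Then v lies in the cone [0°, 72°) of u, and u lies in the cone [144°, 216°) of v. Let uw and vz be the edges that u and v choose in these cones. We allow w = v, z = u or w = z. The lengths a = |uw| and b = |vz| lie in (0, 1], because w and z are nearest points in their cones.

Define signed angles α and β by

$$w-u=a\,e^{i(\varphi+\alpha)},\qquad 0^\circ\le\varphi+\alpha<72^\circ,$$

$$v-z=b\,e^{i(\varphi-\beta)},\qquad -36^\circ\le\varphi-\beta<36^\circ .$$

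Then −φ ≤ α ≤ 72° − φ and φ − 36° ≤ β ≤ φ + 36°, which gives (2). In coordinates with u = 0 and v = 1, we have w = a·e^{iα} and z = 1 − b·e^{−iβ}, so the Lemma applies.

Whichever alternative holds, the pair on its left-hand side is at distance less than 1, so the induction hypothesis applies to that pair. Since ρε = 1, we obtain respectively

$$\begin{aligned}
\text{(i)}\quad & d(u,v)\le a+\rho|wv|\le a+\rho(1-\varepsilon a)=\rho,\\
\text{(ii)}\quad & d(u,v)\le b+\rho|uz|\le b+\rho(1-\varepsilon b)=\rho,\\
\text{(iii)}\quad & d(u,v)\le a+b+\rho|wz|\le a+b+\rho(1-\varepsilon a-\varepsilon b)=\rho .
\end{aligned}$$

In each case d(u,v) ≤ ρ|uv|. ∎

**Remark.** For a = b = 1 and α = β = θ, the extremal configuration of [1, 2], we have x = y = D = 0. All three alternatives of the Lemma are then equalities, so the Lemma fails for every larger ε. Thus 2+√3 is the best constant this three-route comparison can give, although the true stretch factor of Y₅ may be smaller.
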